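\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\V{\mathcal{V}}
\def\T{\mathcal{T}}
\def\p{\partial}
\def\n{\nabla}
\def\<{\langle}
\def\>{\rangle}
\def\bt{\mathbf{b}_\theta}
\def\wh{\widehat}

\begin{document}

\title[Alexandrov-Fenchel inequalities by a linear flow]
{A linear flow proof of the Alexandrov-Fenchel inequalities
for convex capillary hypersurfaces in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Alexandrov-Fenchel inequalities of Wang, Weng and
Xia for convex capillary hypersurfaces in the half-space, including the equality
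case. The support function is deformed by a linear heat equation with a Neumann
condition, and a two-point maximum principle shows that it stays convex. The
proof needs no curvature estimate, no inequality for mixed volumes and no strict
convexity.
\end{abstract}

\maketitle

\section{Introduction}

Among convex bodies in $\R^{n+1}$ of given mean width, the ball has the largest
volume, the largest surface area and, more generally, the largest value of each
intrinsic volume. These statements belong to the classical Alexandrov-Fenchel
inequalities, see \cite[Chapter 7]{Sch}. This paper concerns their counterpart
in the half-space.

Let $\Sigma\subset\overline{\R}^{n+1}_+$ be a smooth, compact, properly embedded
hypersurface with boundary in $\R^n=\p\R^{n+1}_+$. Write $\wh\Sigma$ for the
compact region between $\Sigma$ and $\R^n$, $\wh{\p\Sigma}$ for its flat face,
and $\nu$ for the outer unit normal of $\Sigma$. We call $\Sigma$
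\emph{capillary} with contact angle $\theta$ if $\nu_{n+1}=\cos\theta$ along
$\p\Sigma$, and \emph{convex} if $\wh\Sigma$ is convex. The principal curvatures
are allowed to vanish. The model examples are the spherical caps
\[
 C_{r,\theta}=\{x\in\overline{\R}^{n+1}_+:\ |x+r\cos\theta\,e_{n+1}|=r\},
 \qquad r>0,
\]
and we put $\bt=|\wh{C_{1,\theta}}|$. Wang, Weng and Xia \cite{WWX} introduced
the capillary quermassintegrals
\begin{gather*}
 \V_{0,\theta}(\wh\Sigma)=|\wh\Sigma|,\qquad
 \V_{1,\theta}(\wh\Sigma)=\frac{|\Sigma|-\cos\theta\,|\wh{\p\Sigma}|}{n+1},\\
 \V_{k+1,\theta}(\wh\Sigma)=\frac1{n+1}\left(\int_\Sigma H_k
 -\frac{\cos\theta\sin^k\theta}{n}\int_{\p\Sigma}H^{\p\Sigma}_{k-1}\right),
 \qquad 1\le k\le n,
\end{gather*}
where $H_k$ and $H_k^{\p\Sigma}$ are the normalized mean curvatures of
$\Sigma\subset\R^{n+1}$ and of $\p\Sigma\subset\R^n$. Their main result is the
following.

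\begin{thm}[{\cite[Theorem 1.2]{WWX}}]\label{main}
Let $n\ge2$, and let $\Sigma\subset\overline{\R}^{n+1}_+$ be a convex capillary
hypersurface with contact angle $\theta\in(0,\frac\pi2]$. Then
\begin{equation}\label{AF}
 \frac{\V_{n,\theta}(\wh\Sigma)}{\bt}\ge
 \left(\frac{\V_{k,\theta}(\wh\Sigma)}{\bt}\right)^{\frac1{n+1-k}},
 \qquad 0\le k<n.
\end{equation}
For each $k$, equality holds if and only if $\Sigma$ is a horizontal translate
of some $C_{r,\theta}$. Moreover,
\begin{equation}\label{GB}
 \V_{n+1,\theta}(\wh\Sigma)=\bt.
\end{equation}
\end{thm}

In \cite{WWX} the right-hand side of \eqref{GB} is printed as $(n+1)\bt$. This
is a slip of normalization, as the hemisphere shows.

Let us recall the known proofs. In the spirit of the work of McCoy \cite{Mc} and
Guan-Li \cite{GL} on closed hypersurfaces, the proof in \cite{WWX} uses the flow
\begin{equation}\label{WWXflow}
 (\p_tx)^\perp=\left((1-\cos\theta\,\nu_{n+1})\frac{H_{n-1}}{H_n}
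 -\<x,\nu\>\right)\nu .
\end{equation}
It is treated there as a fully nonlinear equation, through curvature estimates
and regularity theory for oblique boundary problems, and hypersurfaces that are
not strictly convex require a separate argument. Hu-Wei-Yang-Zhou \cite{HWYZ}
compared all pairs of quermassintegrals, using related flows and a tensor
maximum principle. Mei-Wang-Weng-Xia \cite{MWWX} observed that the
$\V_{k,\theta}$ are mixed volumes of $\wh\Sigma$ and $\wh{C_{1,\theta}}$. The
inequalities, for all pairs and all $\theta\in(0,\pi)$, therefore follow from
the general Alexandrov-Fenchel inequality. To obtain rigidity they adapted the
spectral proof of that inequality by Shenfeld-van Handel \cite{SvH}, which rests
on Alexandrov's inequality for mixed discriminants. The equality cases for
arbitrary convex bodies are the subject of the recent preprint \cite{XZ}.

The results of \cite{HWYZ,MWWX} are more general than Theorem \ref{main}. Our
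aim is a simple and direct proof of Theorem \ref{main} itself. We start from the
fact that \eqref{WWXflow} is \emph{linear} in the support function. Hence
existence, smoothing and convergence are textbook facts, even for merely
continuous initial data, and only the preservation of convexity has to be shown.
This comes down to the convexity of the square root of the diffusion
coefficient, which is visible from the one-line identity \eqref{identity}. Since
the flow starts directly from $\Sigma$, weak convexity and the equality case
need no approximation argument. Apart from calculus and Steiner's formula in
$\R^n$, the only input is the linear Neumann heat equation, as stated in Section
\ref{existence}.

Several ingredients are borrowed. The flow and the idea of its monotonicity come
from \cite{WWX}. Support functions on a cap and the mixed volume interpretation
appear in \cite{MWWX}. For closed hypersurfaces the linearity of the flow is
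well known, see Urbas \cite{Ur} and Smoczyk \cite{Sm}. The two-point argument is
a variant of Korevaar's concavity maximum principle \cite{Ko}, with weights of
the kind used in \cite{ALL}. For $k=0$ we repeat the Montiel-Ros proof \cite{MR}
of the Heintze-Karcher inequality, whose capillary version is due to
Jia-Wang-Xia-Zhang \cite{JWXZ}. The contribution of this paper is the linear
treatment of the capillary flow, in particular the convexity argument of Section
\ref{convexity}.

\smallskip
\textit{The paper is organized as follows.} Section \ref{sec2} expresses the
quermassintegrals through the support function. Section \ref{sec3} introduces
the flow and proves monotonicity. Section \ref{sec4} shows that the flow
preserves convexity and converges, and Section \ref{sec5} completes the proof of
Theorem \ref{main}.

\section{Quermassintegrals and Steiner formulas}\label{sec2}

\subsection{Support functions}
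Throughout, $\theta\in(0,\frac\pi2]$, $E=e_{n+1}$ and $z=(z',z_{n+1})$. We write
$D$ and $\Delta$ for the Euclidean gradient and Laplacian. Consider the closed
convex cone and the cap
\[
 \Gamma=\{z\in\R^{n+1}:\ z_{n+1}\ge\cos\theta\,|z|\},\qquad
 S=\Gamma\cap\mathbb S^n .
\]
Unless stated otherwise, functions on $S$ are extended to $\Gamma$ with
homogeneity one. The support function of $\wh{C_{1,\theta}}$ on $\Gamma$ is
\[
 \ell(z)=|z|-\cos\theta\,z_{n+1}.
\]
It is convex. On $S$ we have $D\ell=z-\cos\theta\,E$, so $\p_{n+1}\ell\ge0$,
with equality exactly on $\p S$.

To a positive continuous function $f$ on $S$ we associate the convex body
\[
 K[f]=\{p\in\overline{\R}^{n+1}_+:\ \<p,z\>\le f(z)\text{ for all }z\in S\}.
\]
The part of $\p K[f]$ above $\R^n$ is a radial graph over the open hemisphere,
hence a connected $n$-manifold. If a compact properly embedded hypersurface lies
in $\p K[f]$, its interior is open and closed in this graph. Thus \emph{any such
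hypersurface encloses $K[f]$}.

Whenever the left-hand side below is a polynomial of degree at most $n+1$ in
$s\ge0$, we define $V_k[f]$ by
\begin{equation}\label{defV}
 |K[f+s\ell]|=\sum_{k=0}^{n+1}\binom{n+1}{k}V_k[f]\,s^k .
\end{equation}
The body $K[f]$ increases with $f$, and $K[\lambda f]=\lambda K[f]$. Therefore
$|K[f]|$ is continuous under uniform convergence of $f$ to a positive limit.
Consequently the $V_k[f]$ are continuous in the same sense, and
$V_k[\lambda f]=\lambda^{n+1-k}V_k[f]$.

\subsection{A Steiner formula}
Let $\Sigma$ be as in Theorem \ref{main}. After a horizontal translation, the
origin lies in the relative interior of $\wh{\p\Sigma}$. Then
\[
 u_0(z)=\max_{p\in\wh\Sigma}\<p,z\>
\]
is continuous and positive on $S$.

\begin{prop}\label{steiner}
We have $\wh\Sigma=K[u_0]$ and $\V_{k,\theta}(\wh\Sigma)=V_k[u_0]$ for
$0\le k\le n+1$.
\end{prop}

\begin{proof}
We first show that $\nu(\Sigma)\subset S$. If $\nu(x)\notin S$, then
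$\nu(x)=\lambda(\sin\theta\,\omega,\cos\theta)-\tau E$ with a unit vector
$\omega\in\R^n$, $\lambda\ge0$ and $\tau>0$. Choose $y\in\p\Sigma$ at which
$\omega$ is the outer normal of $\wh{\p\Sigma}$, so that
$\nu(y)=(\sin\theta\,\omega,\cos\theta)$. By convexity,
\[
 0\le\<x-y,\nu(x)\>=\lambda\<x-y,\nu(y)\>-\tau x_{n+1}\le-\tau x_{n+1}.
\]
Hence $x\in\p\Sigma$, and so $\nu(x)\in S$, a contradiction.

For $s\ge0$ let $X_s(x)=x+s(\nu(x)-\cos\theta\,E)$. Its differential is
$I+s\,d\nu>0$, and it is injective because $\<\nu(x)-\nu(y),x-y\>\ge0$. Its last
component is nonnegative and vanishes exactly on $\p\Sigma$. Moreover
$\<X_s(x),z\>\le u_0(z)+s\ell(z)$ for $z\in S$, with equality at $z=\nu(x)$. So
$\Sigma_s=X_s(\Sigma)$ is properly embedded, has normal $\nu$, and encloses
$K[u_0+s\ell]$. Its normal speed is $1-\cos\theta\,\nu_{n+1}$. The first
variation of volume and the divergence theorem give
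\[
 \frac{d}{ds}|K[u_0+s\ell]|=\int_{\Sigma_s}(1-\cos\theta\,\nu_{n+1})
 =|\Sigma_s|-\cos\theta\,|\wh{\p\Sigma_s}| .
\]
Here $|\Sigma_s|=\sum_{k=0}^n\binom nk s^k\int_\Sigma H_k$. Since $\p\Sigma_s$
is the outer parallel of $\p\Sigma$ in $\R^n$ at distance $s\sin\theta$,
Steiner's formula gives
\[
 |\wh{\p\Sigma_s}|=|\wh{\p\Sigma}|
 +\frac1n\sum_{k=1}^n\binom nk(s\sin\theta)^k\int_{\p\Sigma}H_{k-1}^{\p\Sigma}.
\]
The derivative thus equals
$(n+1)\sum_{k=0}^n\binom nk\V_{k+1,\theta}(\wh\Sigma)s^k$, and it remains to
integrate in $s$.
\end{proof}

In particular $K[r\ell]=\wh{C_{r,\theta}}$, and \eqref{defV} yields
\begin{equation}\label{caps}
 \V_{k,\theta}(\wh{C_{r,\theta}})=V_k[r\ell]=r^{n+1-k}\,\bt .
\end{equation}

\subsection{Variational formulas}
Call $u$ \emph{admissible} if it is positive and smooth on $S$, convex and
nondecreasing in $z_{n+1}$ on $\Gamma$, and $\p_{n+1}u=0$ on $\p S$. For
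$z\in S$ let $A=D^2u(z)|_{z^\perp}\ge0$. Denote its eigenvalues by
$\rho_1\le\dots\le\rho_n$, their elementary symmetric functions by $\sigma_j$,
and put $H_j(A)=\sigma_j/\binom nj$.

\begin{prop}\label{variation}
If $u$ is admissible, then the $V_k[u]$ are defined, and
\begin{equation}\label{Vk}
 V_k[u]=\frac1{n+1}\int_S\ell\,H_{n+1-k}(A),\qquad 1\le k\le n+1.
\end{equation}
Along a smooth family of admissible functions,
\begin{equation}\label{dVk}
 \frac d{dt}V_k[u]=\frac{n+1-k}{n+1}\int_S\p_tu\,H_{n-k}(A),\qquad 0\le k\le n.
\end{equation}
\end{prop}

\begin{proof}
For $s>0$ let $X=D(u+s\ell):S\to\R^{n+1}$. Its differential is $A+sI>0$, and it
is injective because $\<X(z)-X(y),z-y\>\ge s|z-y|^2$. Its last component is
nonnegative and vanishes exactly on $\p S$. By convexity and homogeneity,
$\<X(z),y\>\le(u+s\ell)(y)$ for $y\in S$, with equality at $y=z$. So $X(S)$ is
properly embedded, has normal $z$, and encloses $K[u+s\ell]$. As
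$\<X,z\>=u+s\ell$, its normal speeds with respect to $s$ and $t$ are $\ell$ and
$\p_tu$. Hence
\[
 \p_s|K[u+s\ell]|=\int_S\ell\det(A+sI),\qquad
 \p_t|K[u+s\ell]|=\int_S\p_tu\,\det(A+sI).
\]
Now insert $\det(A+sI)=\sum_k\binom nk H_{n-k}(A)s^k$ and compare coefficients.
\end{proof}

\section{The linear flow}\label{sec3}

We deform $u_0$ by
\begin{equation}\label{flow}
 \begin{cases}
  \p_tu=a^2\Delta u&\text{in }\Gamma\setminus\{0\},\\
  \p_{n+1}u=0&\text{on }\p\Gamma\setminus\{0\},
 \end{cases}
 \qquad\text{where}\quad a(z)=\sqrt{\frac{|z|\,\ell(z)}n}.
\end{equation}
The equation respects homogeneity one, and on $S$ it reads
$\p_tu=\ell H_1(A)$. When $A>0$, the $\rho_i$ are the principal radii and
$e^{-t}u$ is the support function of a solution of \eqref{WWXflow}. We shall not
need this fact.

\begin{prop}\label{monotone}
Let $u$ be a smooth solution of \eqref{flow} which is admissible for all $t>0$.
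Then $V_n[e^{-t}u]$ is constant, and $V_k[e^{-t}u]$ is nondecreasing for
$0\le k<n$. If the latter is constant for some $k<n$, then $u(\cdot,t)$ lies in
the span of $\ell,z_1,\dots,z_n$ for every $t>0$.
\end{prop}

\begin{proof}
By \eqref{dVk} and scaling, the derivative of $V_k[e^{-t}u]$ is a positive
multiple of
\[
 \delta_k=\int_S\ell\,H_1(A)H_{n-k}(A)-(n+1)V_k[u].
\]
By \eqref{Vk}, $\delta_n=0$. For $k<n$ we claim that $\delta_k\ge0$, and that
$\delta_k=0$ forces $\rho_1=\rho_n$ wherever $H_{n-k}(A)>0$.

For $k\ge1$ this follows from \eqref{Vk} and the Newton-MacLaurin inequality
with $j=n-k$, in the form of the elementary identity
\[
 n(n-j)\binom nj\big(H_1(A)H_j(A)-H_{j+1}(A)\big)
 =\sum_{i<m}(\rho_i-\rho_m)^2\,\sigma_{j-1}(\rho|i,m).
\]
Here $\rho|i,m$ omits $\rho_i$ and $\rho_m$. Note that
$\sigma_{j-1}(\rho|1,n)>0$ if $H_j(A)>0$.

For $k=0$, let $p$ be an interior point of $K[u]$ and put
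$\tau=\min_S(u-\<p,\cdot\>)/\ell>0$. The function $w=u-\tau\ell-\<p,\cdot\>$ is
nonnegative on $\Gamma$ and vanishes at some $z\in S$. This point is not on
$\p S$, where $\p_{n+1}w=-p_{n+1}<0$. Hence $p=Du(z)-\tau D\ell(z)$ and
$\tau\le\rho_1(z)$. The map $(z,\tau)\mapsto Du-\tau D\ell$ has Jacobian
$\ell\det(A-\tau I)$, so
\[
 V_0[u]=|K[u]|\le\int_S\ell\int_0^{\rho_1}\det(A-\tau I)\,d\tau .
\]
In particular $A>0$ somewhere. At such a point, the concavity of
$\rho\mapsto\log(1-\tau/\rho)$ on $(\tau,\infty)$ gives
\[
 \int_0^{\rho_1}\det(A-\tau I)\,d\tau
 \le H_n(A)\int_0^{\rho_1}\Big(1-\frac{\tau}{H_1(A)}\Big)^nd\tau
 \le\frac{H_1(A)H_n(A)}{n+1}.
\]
The last inequality is strict unless $\rho_1=H_1(A)$. At all other points both
ends vanish. This proves the claim.

Finally let $\delta_k=0$ for some $k<n$. The open set $\{H_{n-k}(A)>0\}$ is not
empty, and on a component $U$ of it we have $A=\rho I$, that is,
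$d(Du)=\rho\,dz$. Then $d\rho\wedge dz=0$, so $\rho$ is a positive constant on
$U$ because $n\ge2$. It follows that $U$ is also closed, so $U=S$. Thus
$Du-\rho D\ell$ is a constant vector $p$, and $u=\rho\ell+\<p,\cdot\>$. The
boundary condition gives $p_{n+1}=0$.
\end{proof}

\section{Convexity and convergence}\label{sec4}

This section is devoted to the following result, in which $u_0$ is the support
function from Proposition \ref{steiner}.

\begin{thm}\label{flowthm}
Flow \eqref{flow} has a solution $u$ with $u(\cdot,0)=u_0$ which is continuous
on $S\times[0,\infty)$ and smooth on $S\times(0,\infty)$. It is admissible for
every $t>0$, and $e^{-t}u\to r\ell$ uniformly on $S$ as $t\to\infty$, for some
$r>0$.
\end{thm}

\subsection{Existence and convergence}\label{existence}
Write $u=e^t\ell v$, with $v$ homogeneous of degree zero. Let $\n$,
$\operatorname{div}$ and $\Delta_S$ refer to the round metric, and let $\mu$ be
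the outer conormal of $\p S$. On $S$ we have $\Delta u=\Delta_Su+nu$ and
$\Delta_S\ell+n\ell=n$. On $\p S$ we have $E=\cos\theta\,z-\sin\theta\,\mu$, so
$\p_{n+1}u=-e^t\ell\sin\theta\,\n_\mu v$. Therefore \eqref{flow} becomes
\begin{equation}\label{heat}
 \p_tv=\frac1{n\ell}\operatorname{div}(\ell^2\n v)\ \text{ in }S,\qquad
 \n_\mu v=0\ \text{ on }\p S .
\end{equation}
This is the Neumann heat equation of a weighted Laplacian on a compact connected
manifold with smooth boundary. We use the following standard facts, see for
instance \cite{Ito}.
\begin{enumerate}
\item For continuous initial data, \eqref{heat} has a solution which is
continuous for $t\ge0$ and smooth for $t>0$. It converges uniformly, as
$t\to\infty$, to the mean of the initial data with weight $\ell$.
\item (Maximum principle.) A function of this regularity which solves the
equation in $S$, is nonnegative at $t=0$, and has $\n_\mu v\ge0$ on $\p S$ for
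$t>0$, stays nonnegative. In terms of $u$, this boundary inequality is
$\p_{n+1}u\le0$.
\end{enumerate}
Fact (1) gives all of Theorem \ref{flowthm} except admissibility.

\subsection{Barriers}
For $p\in\wh\Sigma$, the function $u-\<p,\cdot\>$ solves the equation in
\eqref{flow}, is nonnegative at $t=0$, and has vertical derivative
$-p_{n+1}\le0$ on $\p S$. By (2) it stays nonnegative, so $u(\cdot,h)\ge u_0$
for all $h>0$. Applying (2) to $u(\cdot,t+h)-u(\cdot,t)$ then shows that
$\p_tu\ge0$. Thus
\begin{equation}\label{sign}
 u>0\quad\text{and}\quad\Delta u\ge0\qquad
 \text{on }(\Gamma\setminus\{0\})\times(0,\infty).
\end{equation}

Next fix $c\in(\cos\theta,1)$ and $\Lambda>1/(1-c)$, and put
$g=e^{\Lambda t}(|z|-cz_{n+1})$. Since $a^2\Delta g=e^{\Lambda t}\ell\le
e^{\Lambda t}|z|$, away from the origin we have
\begin{equation}\label{barrier}
 g>0,\qquad \Delta g>0,\qquad \p_tg>a^2\Delta g,\qquad
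 \p_{n+1}g<0\ \text{ on }\p\Gamma .
\end{equation}

\subsection{Preservation of convexity}\label{convexity}
Consider the closed cone of triples
\[
 \T=\{(x,y,z)\in\Gamma^3:\ x+y-z\in[0,\infty)E\}.
\]
A function $f$ of homogeneity one on $\Gamma$ is convex and nondecreasing in
$z_{n+1}$ if and only if
\begin{equation}\label{sub}
 f(z)\le f(x)+f(y)\qquad\text{for all }(x,y,z)\in\T .
\end{equation}
The function $u_0$ satisfies \eqref{sub}, because $\wh\Sigma$ lies in the upper
half-space. The key point is that \emph{$a$ satisfies \eqref{sub} as well}.
Indeed, $|z|$ and $\ell$ are nondecreasing in $z_{n+1}$ on $\Gamma$. Convexity
follows from
\begin{equation}\label{identity}
 2n\,a(z)^2=\ell(z)^2+|z'|^2+\sin^2\theta\,z_{n+1}^2
\end{equation}
and the triangle inequality, since $\ell$ is nonnegative and convex.

It remains to prove that $u(\cdot,t)$ satisfies \eqref{sub} for all $t$. For
$\varepsilon>0$ let $u^\pm=u\pm\varepsilon g$ and
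\[
 Z(x,y,z,t)=u^+(x,t)+u^+(y,t)-u^-(z,t).
\]
It suffices to show that $Z>0$ on $\T\setminus\{0\}$ for all $t$, and then to
let $\varepsilon\to0$. This holds at $t=0$. If it fails later, then by
homogeneity and compactness there is a first time $t>0$ at which $Z$ vanishes at
a nonzero triple $(x,y,z)\in\T$. This triple minimizes $Z(\cdot,t)$ on $\T$.

\smallskip
\emph{The three points may be taken nonzero.} As $-E\notin\Gamma$, the points
$x$ and $y$ are not both zero. Hence $u^-(z)=u^+(x)+u^+(y)>0$, and $z\ne0$. If
one of $x,y$ is zero, we replace both by $(x+y)/2$, which does not change $Z$.

\smallskip
\emph{They lie in the interior of $\Gamma$.} If $x\in\p\Gamma$, moving $x$
upwards keeps the triple in $\T$ and decreases $Z$, because
$\p_{n+1}u^+(x)<0$. So $x$, and likewise $y$, is interior, and then so is $x+y$.
If $z\in\p\Gamma$, then $z$ lies strictly below $x+y$. Moving $z$ upwards then
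keeps the triple in $\T$ and decreases $Z$, because $\p_{n+1}u^-(z)>0$.

\smallskip
\emph{An interior minimum is impossible.} Put
\[
 \alpha=\frac{a(x)}{a(x)+a(y)},\qquad \beta=\frac{a(y)}{a(x)+a(y)}.
\]
Since $\alpha+\beta=1$, the triple $(x+\alpha\xi,y+\beta\xi,z+\xi)$ lies in $\T$
for all small $\xi\in\R^{n+1}$. Taking the Laplacian of $Z$ in $\xi$ at the
minimum $\xi=0$, we get
\[
 \Delta u^-(z)\le\alpha^2\Delta u^+(x)+\beta^2\Delta u^+(y).
\]
The right-hand side is nonnegative by \eqref{sign} and \eqref{barrier}, and
$a(z)\le a(x)+a(y)$. Hence
\[
 a(z)^2\Delta u^-(z)\le a(x)^2\Delta u^+(x)+a(y)^2\Delta u^+(y).
\]
By \eqref{barrier} we have $\p_tu^+>a^2\Delta u^+$ and $\p_tu^-<a^2\Delta u^-$.
Therefore $\p_tZ>0$ at $(x,y,z,t)$. This is impossible, since $Z$ vanishes there
and is positive at earlier times. Theorem \ref{flowthm} is proved. \qed

\begin{rem}
The argument relies on $\theta\le\frac\pi2$, both for the convexity of $\Gamma$
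and for the monotonicity of $a$ in $z_{n+1}$.
\end{rem}

\section{Alexandrov-Fenchel inequalities}\label{sec5}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $u$ and $r$ be given by Theorem \ref{flowthm}. By Proposition \ref{steiner},
\eqref{caps} and the continuity of $V_k$, the function $V_k[e^{-t}u]$ tends to
$\V_{k,\theta}(\wh\Sigma)$ as $t\to0$ and to $r^{n+1-k}\bt$ as $t\to\infty$.
Proposition \ref{monotone} therefore gives
\[
 \V_{n,\theta}(\wh\Sigma)=r\,\bt,\qquad
 \V_{k,\theta}(\wh\Sigma)\le r^{n+1-k}\,\bt\quad(0\le k<n),
\]
which is \eqref{AF}.

If equality holds for some $k<n$, then $V_k[e^{-t}u]$ is constant. By
Proposition \ref{monotone}, every $u(\cdot,t)$ with $t>0$ lies in the span of
$\ell,z_1,\dots,z_n$, and hence so does the limit $u_0$. Thus
$u_0=\rho\ell+\<p,\cdot\>$ with $p\in\R^n$, and $\rho>0$ because $u_0(E)>0$. It
follows that $\wh\Sigma=K[u_0]=p+\wh{C_{\rho,\theta}}$. Conversely, these caps
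give equality by \eqref{caps}.

Finally, the leading coefficient in \eqref{defV} is
\[
 \V_{n+1,\theta}(\wh\Sigma)=\lim_{s\to\infty}s^{-(n+1)}|K[u_0+s\ell]|
 =\lim_{s\to\infty}|K[\ell+u_0/s]|=\bt,
\]
which is \eqref{GB}.
\end{proof}

\end{document}
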